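\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OF}{O_F^+}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Sharp hypercontractivity for non-Kac $O_F^+$]
{Sharp hypercontractivity for free orthogonal quantum groups beyond Kac type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $O_F^+$ be an arbitrary free orthogonal quantum group, with
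$F\overline F=\pm I_N$, and put $\beta=2\log\|F\|$. We show that its
normalized heat semigroup $P_t$ satisfies a logarithmic Sobolev inequality
with optimal constant $\beta\coth(\beta/2)$. For $1<p\leq2\leq r<\infty$ with
$p',r\notin(3,4)$, and for the symmetrically embedded $L_p$-spaces, we prove
\[
 \|P_t:L_p\to L_r\|\leq1
 \quad\Longleftrightarrow\quad
 t\geq\frac12\log
 \frac{\sinh(\beta/r')\sinh(\beta/p)}{\sinh(\beta/r)\sinh(\beta/p')}.
\]
For all $1<p\leq r<\infty$ we give upper and lower bounds on the optimal time.
They coincide in the Kac case $\beta=0$, where they recover a theorem of
H.~Zhang. The results cover $SU_q(2)$ for every $q$. The proof rests on a cubic
majorant for relative modular operators and on a third-moment estimate
weighted by modular frequencies.
\end{abstract}

\maketitle

\section{Introduction and main results}

Optimal hypercontractivity is now known for many semigroups on tracial von
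Neumann algebras. Recent examples include free group algebras
\cite{XZ26,Yao26a} and quantum tori \cite{Yao26b}. Less is known without a
trace, because the $L_p$-norm of an element is then no longer determined by its
spectral distribution. The free orthogonal quantum groups \cite{VDW96} form a
family in which both situations occur.

Let $N\geq2$ and let $F\in GL_N(\C)$ satisfy
\begin{equation}\label{eq:F}
 F\overline F=\pm I_N.
\end{equation}
The quantum group $\OF$ is generated by the entries of a unitary matrix $u$
with $u=F\overline uF^{-1}$. Define $q\in(0,1]$ and $\beta\geq0$ by
\[
 N_q=\Tr(F^*F)=q+q^{-1},\qquad \beta=2\log\|F\|.
\]
The Haar state $h$ is a trace, that is, $\OF$ is of Kac type, exactly when
$\beta=0$. Let $V_k$ be the coefficient space of the $k$-th irreducible
representation $u^k$, and let $U_k$ be the monic Chebyshev polynomial of the
second kind. The normalized heat semigroup is
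\[
 P_t=e^{-tL},\qquad L|_{V_k}=\alpha_kI,\qquad
 \alpha_k=N_q\frac{U_k'(N_q)}{U_k(N_q)}.
\]
It consists of normal, unital, completely positive, $h$-preserving maps
\cite{CFK14,DFY14,BVY21}.

Let $D$ be the density of $h$ in Haagerup's $L_1$-space. As in
\cite{OZ99,Wu26}, we work throughout with the symmetric embedding:
\[
 j_s(x)=D^{s/2}xD^{s/2},\qquad \|x\|_p=\|j_{1/p}(x)\|_{L_p}.
\]

\subsection{Sharp hypercontractivity}

Let $t_F(p,r)$ be the least $t\geq0$ with $\|P_t:L_p\to L_r\|\leq1$. Writing
$p'$ for the conjugate exponent, put
\[
 w_p=\frac{\sinh(\beta/p')}{\sinh(\beta/p)},\qquad
 C_\beta=\beta\coth\frac\beta2.
\]
At $\beta=0$ all such formulas are read as limits, so $w_p=p-1$ and $C_0=2$.

\begin{theorem}[Sharp hypercontractivity]\label{thm:hc}
Let $F$ satisfy \eqref{eq:F} and let $1<p\leq r<\infty$. Then
\begin{equation}\label{eq:hc}
 \frac12\log\frac{w_r}{w_p}\leq t_F(p,r)
 \leq\frac{C_\beta}4\log\frac{r-1}{p-1}.
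\end{equation}
If $p\leq2\leq r$ and $p',r\notin(3,4)$, then
\begin{equation}\label{eq:exact}
 t_F(p,r)=\frac12\log\frac{w_r}{w_p}.
\end{equation}
For the other pairs $p\leq2\leq r$, the left side of \eqref{eq:exact} exceeds
the right side by at most $1/144$ for each of $p',r$ that lies in $(3,4)$.
\end{theorem}

The first estimates for $O_N^+$ are due to Franz, Hong, Lemeux, Ulrich and
Zhang \cite{FHLUZ17}. Brannan, Vergnioux and Youn \cite{BVY21} improved them
and obtained sufficient times in the non-Kac case, and Youn \cite{You21} found
the exact time of ultracontractivity. These two papers use the GNS norm on
$L_2$, which differs from ours by a modular twist. Zhang \cite{Z26} proved that
$t_F(p,r)=\frac12\log\frac{r-1}{p-1}$ in the Kac case. This is the case
$\beta=0$ of \eqref{eq:hc}. To our knowledge, no value of $t_F(p,r)$ with $p<r$
was known for $\beta>0$.

The optimal time \eqref{eq:exact} depends on $F$ only through $\|F\|$. The same
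expression, and the constant $C_\beta$, were obtained by Wu \cite{Wu26} for
Ornstein--Uhlenbeck semigroups on $q$-Araki--Woods algebras, following work of
Lee and Ricard \cite{LR11}. Wu's proof uses qubit tensorization and a central
limit theorem, neither of which is used here.

We expect \eqref{eq:exact} to hold for all $1<p\leq r<\infty$. For $\beta>0$ we
do not prove it when $p'$ or $r$ lies in $(3,4)$, nor when $p$ and $r$ lie
strictly on the same side of $2$. The latter case is also left as a conjecture
in \cite{Wu26}.

\subsection{Sharp logarithmic Sobolev inequality}

At the infinitesimal level the answer is complete. For $\xi\in L_2$ let
$\mathcal E(\xi,\xi)=\|L^{1/2}\xi\|_2^2$. If $\xi\geq0$ is a unit vector, let
$\Ent(\xi^2)$ be Araki's entropy, relative to $h$, of the state with density
$\xi^2$.

\begin{theorem}[Sharp logarithmic Sobolev inequality]\label{thm:lsi}
Let $F$ satisfy \eqref{eq:F}. Every positive unit vector
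$\xi\in D(\mathcal E)$ satisfies
\[
 \Ent(\xi^2)\leq\beta\coth\frac\beta2\;\mathcal E(\xi,\xi),
\]
and the constant is optimal.
\end{theorem}

For $N=2$ we have $\OF\cong SU_{\pm q}(2)$, and the constant is
$\frac{1+q}{1-q}\log\frac1q$.

Our starting point is the method of \cite{Z26}. It combines the cubic majorant
of Frank--Ivanisvili \cite{FI26} and Xie--Zhang \cite{XZ26} with a third-moment
bound $3S^2Q+Q^3$, and it expands around $h(x)+Q$. We keep this scheme, but
both inputs must be replaced.

For $2<p<3$ we write $\|x\|_p^p=\ip{\eta}{X^{p-2}\eta}$, where $X$ is a power
of a relative modular operator that depends linearly on $x$. We then bound the
resolvents of $X$ by means of test vectors. These all have one fixed profile,
translated according to degree and modular frequency. The resulting cubic form
is controlled by a weighted third-moment estimate, and the resulting quadratic
form by a telescoping identity. Exponents $r\geq4$ are reached through an
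inequality for products.

\subsection{Organization}

Section~\ref{sect:prelim} contains the algebraic preliminaries.
Section~\ref{sect:third} proves the third-moment estimate, which
Section~\ref{sect:cubic} applies to exponents in $[2,3]$.
Section~\ref{sect:product} treats exponents $r\geq4$, and
Section~\ref{sect:proofs} completes the proofs. The appendix contains the
reduction to positive polynomials and Gross's argument.

\section{Preliminaries}\label{sect:prelim}

\subsection{Relative modular operators}

We refer to \cite{Kos84,Hia21} for the following facts. Let $\tr$ be the
canonical functional on $L_1$, let $\Omega=D^{1/2}$, and let $\Delta$ and
$\sigma_t$ be the modular operator and modular group of $h$. For
$\rho\in(L_1)_+$, the relative modular operator $\Delta_\rho$ on $L_2$
satisfies
\begin{equation}\label{eq:relmod}
 \Delta_\rho^{s}(y\Omega)=\rho^{s}yD^{1/2-s},
 \qquad y\in L_\infty,\quad 0<s\leq\tfrac12.
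\end{equation}
If $\tr\rho=1$, then $\Ent(\rho)=\ip{\rho^{1/2}}{(\log\Delta_\rho)\rho^{1/2}}$.
The norms $\|\cdot\|_p$ form a complex interpolation scale. The duality between
$L_p$ and $L_{p'}$ is given by the inner product of $\|\cdot\|_2$, for which
$P_t$ is self-adjoint.

\subsection{Words and Clebsch--Gordan coefficients}

We call the elements of $\Pol(\OF)=\bigoplus_kV_k$ polynomials, and write
$\Pi_k$ for the projection onto $V_k$. See \cite{Ban96,NT13} for background.
The eigenvalues of $F^*F$ come in reciprocal pairs, so
\begin{equation}\label{eq:qbeta}
 q\leq e^{-\beta}.
\end{equation}
Let $[n]=(q^{-n}-q^n)/(q^{-1}-q)$ and $d_k=[k+1]$, and put
\[
 z=q^2,\qquad \gamma=\frac1{[3]}=\frac z{1+z+z^2}\leq\frac13,
 \qquad \kappa=1+\gamma.
\]
For $m,n,l\geq0$ set
\[
 \Theta_{mnl}=\frac{[m+n+l+1]!\,[m]!\,[n]!\,[l]!}{[m+n]!\,[m+l]!\,[n+l]!},
 \qquad
 c_{mnl}=\frac{\sqrt{d_{m+n}d_{m+l}d_{n+l}}}{\Theta_{mnl}}.
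\]
These numbers are symmetric in $m,n,l$, and $c_{m00}=1$.

The maps $x\mapsto D^sxD^{-s}$ preserve each $V_k$. Choose an orthonormal basis
$(e_a)$ of $V_1$ and an involution $a\mapsto\bar a$ of its index set such that
\[
 e_a^*=e_{\bar a},\qquad D^se_aD^{-s}=e^{2sb_a}e_a.
\]
The numbers $e^{2b_a}$ are the products of two eigenvalues of $F^*F$. Hence
$b_{\bar a}=-b_a$ and $\max_ab_a=\beta$. For a word $W=a_1\cdots a_k$ put
$|W|=k$, $\bar W=\bar a_k\cdots\bar a_1$ and $b_W=\sum_ib_{a_i}$. Whenever we
sum over three words $A,B,C$, their lengths are denoted by $m,n,l$.

\begin{lemma}\label{lem:words}
There is a linear assignment of coefficients $(x_W)$ to polynomials $x$ such
that $x_\emptyset=h(x)$ and
\[
 \|\Pi_kx\|_2^2=\sum_{|W|=k}|x_W|^2,\quad
 (x^*)_W=\overline{x_{\bar W}},\quad
 (D^sxD^{-s})_W=e^{2sb_W}x_W.
\]
Moreover, if $t_A+t_B+t_C=1$, then
\begin{multline}\label{eq:trilinear}
 \tr(D^{t_C}xD^{t_A}x'D^{t_B}x'')\\
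 =\sum_{A,B,C}c_{mnl}\,e^{(1-2t_A)b_A+(1-2t_B)b_B+(1-2t_C)b_C}\,
 x_{\bar CA}\,x'_{\bar AB}\,x''_{\bar BC}.
\end{multline}
\end{lemma}

\begin{proof}
Let $H=\C^N$, and let $H_k\subset H^{\otimes k}$ be the space of $u^k$, with
projection $p_k$. Identify $V_1^{\otimes k}$ with
$\overline{H^{\otimes k}}\otimes H^{\otimes k}$. Multiplication sends
$\bar\xi\otimes\xi'$ to the coefficient $u^{\otimes k}_{\xi,\xi'}$, and it maps
$\overline{H_k}\otimes H_k$ bijectively onto $V_k$. This subspace is stable
under the modular group. It is also stable under
$y_1\otimes\cdots\otimes y_k\mapsto y_k^*\otimes\cdots\otimes y_1^*$, because
$u^k$ is self-conjugate and occurs once in $u^{\otimes k}$. For $x\in V_k$, let
$(x_W)$ be $(N_q^k/d_k)^{1/2}$ times the coordinates of its preimage in the
basis $e_{a_1}\otimes\cdots\otimes e_{a_k}$. The formulas for $x^*$ and
$D^sxD^{-s}$ follow.

By the fusion rules, a tensor product of three spaces $H_k$ contains a nonzero
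invariant vector only if it has the form
$H_{l+m}\otimes H_{m+n}\otimes H_{n+l}$. The invariant vectors are then the
multiples of $(p_{l+m}\otimes p_{m+n}\otimes p_{n+l})\psi$. Here $\psi$ is
obtained by placing a copy of the invariant vector of $H\otimes H$, of squared
norm $N_q$, on each pair of the noncrossing pairing that joins the three blocks
by $m$, $n$ and $l$ strands. The projected vector has squared norm
$\Theta_{mnl}$; this is the Temperley--Lieb theta-net formula, see
\cite[Section~3.4]{BCLY20}. For $\xi,\xi'$ in the triple tensor product, the
corresponding coefficient therefore has Haar integral
$\ip\xi\psi\ip\psi{\xi'}/\Theta_{mnl}$.

In the basis $(e_a)$, each strand contributes to the numerator the factor
$N_qh(e_ae_{a'})=N_qe^{b_a}\delta_{a',\bar a}$. Thus
\[
 h(xx'x'')=\sum_{A,B,C}c_{mnl}\,e^{b_A+b_B-b_C}
 x_{\bar CA}\,x'_{\bar AB}\,x''_{\bar BC}.
\]
Moving the powers of $D$ to the left gives \eqref{eq:trilinear}. The norm
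formula follows by taking $x''=\1$.
\end{proof}

Every function of $(|W|,b_W)$ acts as a multiplier on polynomials, since it is
a joint function of the degree and the modular operator.

Write $(n)=1+z+\cdots+z^{n-1}$, and let $\binom kn_z$ be the Gaussian binomial
coefficient.

\begin{lemma}\label{lem:c}
The following estimates hold.
\begin{enumerate}
\item[(a)] $c_{mn0}^2\leq\min\{1+mn\gamma,\ \kappa^{2m+2n-3}\}$ for $m,n\geq1$.
\item[(b)] $c_{mnl}^2\leq c_{mn0}^2\binom{m+l}l_z\binom{n+l}l_z$ and
$c_{mn0}^2\leq\binom{m+n}m_z$ for $m,n,l\geq0$.
\item[(c)] $c_{mnl}\leq\kappa^{m+n+l-1}$ for $m,n,l\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The powers of $q$ cancel in the definition of $c_{mnl}$, which gives
\[
 c_{mnl}^2=\binom{m+n}m_z\binom{m+l}l_z\binom{n+l}l_z
 \frac{(m+n+1)!\,(m+l+1)!\,(n+l+1)!}{(m+n+l+1)!^2},
\]
with factorials formed from the numbers $(n)$. The last fraction is at most one
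and is nonincreasing in $l$. This proves (b). It also gives
\[
 c_{mn0}^2=\frac{(m+1)(n+1)}{(m+n+1)}=1+z\frac{(m)(n)}{(m+n+1)}\leq1+mn\gamma.
\]
We have $c_{110}^2=\kappa$, and raising $m\geq1$ by one multiplies $c_{mn0}^2$
by at most $(3)/(2)\leq1+2\gamma\leq\kappa^2$. This proves (a).

For (c), use the identity
\[
 \frac{c_{m+1,n,l}}{c_{mnl}}
 =\frac{\sqrt{[m+n+1][m+n+2][m+l+1][m+l+2]}}{[m+1][m+n+l+2]}.
\]
The sequence $[n]$ is log-concave, so $c_{m+1,n,l}\leq c_{m,n+1,l}$ for
$m\geq n$. We may therefore assume that $m,n,l$ differ by at most one. The three
steps from $(j-1,j-1,j-1)$ to $(j,j,j)$ multiply $c$ by
\[
 r_1=\frac{[2j-1][2j]}{[j][3j-1]},\quad
 r_2=\frac{[2j]\sqrt{[2j-1][2j+1]}}{[j][3j]},\quad
 r_3=\frac{[2j][2j+1]}{[j][3j+1]}.
\]
Put $\kappa_j=[2j]^2/([j][3j])=1+z^j/(1+z^j+z^{2j})\leq\kappa$. Log-concavity
gives $r_1,r_2\leq\kappa_j$. Since $[n-1][n+1]/[n]^2=1-[n]^{-2}$ increases,
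$r_1r_3\leq\kappa_j^2$. It remains to check $c_{111}\leq\kappa^2$. With
$y=[3]\geq3$, this reads $y^5\leq(y^2-1)^2(y+1)$, which holds because
$y^4\geq2y^3+2y^2$.
\end{proof}

\subsection{The normalized heat semigroup}

With $b=\log(1/q)$ one has
$\alpha_k=\coth b\,\{(k+1)\coth((k+1)b)-\coth b\}$. This sequence is convex,
with $\alpha_1=1$ and $\alpha_2=2\kappa$. Hence
\begin{equation}\label{eq:alpha}
 \alpha_k\geq k+2\gamma(k-1),\qquad k\geq1.
\end{equation}

\section{The third-moment estimate}\label{sect:third}

In this section and the next, fix $2<p<3$ and put
\[
 s=\frac1p,\qquad \theta=p-2,\qquad \delta=2s\beta,\qquad
 \zeta=e^{-\delta},\qquad \tau=\frac{\zeta(1-\zeta^\theta)}{1-\zeta}.
\]
Then $w_p=e^{\theta s\beta}(1+\tau)$. Define
\[
 I[\phi]=\frac{\sin\pi\theta}{\pi\theta}
 \int_0^\infty\phi(\lambda)\lambda^{\theta-1}\,d\lambda,
 \qquad\text{so that}\qquad
 \theta I\Bigl[\frac y{y+\lambda}\Bigr]=y^\theta.
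\]
The profile of our test vectors will be
\[
 \Phi(\lambda)=\frac{\lambda^2}{(1+\lambda)(\zeta+\lambda)}.
\]
It determines the constants $R=\theta I[(1-\Phi)^2]$ and
$J=I[\Phi^2/\lambda]$, and the functions
\begin{gather*}
 g(y)=I\Bigl[\frac{\Phi(\lambda)}{1+e^y\lambda}\Bigr],\qquad
 f(y)=\frac1J\,I\Bigl[\Phi(\lambda)\frac{\Phi(e^y\lambda)}{e^y\lambda}\Bigr],
 \qquad G(y)=e^{(1+\theta)y/2}f(y),\\
 \chi(y)=g(y)+\tfrac12Je^{-y},\qquad \mu(y)=\tfrac23f(y)+\tfrac13e^{-y}.
\end{gather*}
A change of variable gives
\begin{equation}\label{eq:gram}
 I\bigl[\lambda^{-1}\Phi(e^{-y}\lambda)\Phi(e^{-y'}\lambda)\bigr]
 =Je^{-(1-\theta)(y+y')/2}G(y-y').
\end{equation}
Finally, set $\tau'=\tau+3s\theta J(1-\zeta)$ and $\nu=\tau/\tau'\in(0,1]$.

\begin{lemma}\label{lem:kernel}
\leavevmode
\begin{enumerate}
\item[(a)] The function $e^yf(y)$ increases. The function $G$ is even and
decreases on $[0,\infty)$. In particular, on $[0,\infty)$, $f$ decreases and
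$e^{-y}\leq f(y)\leq1$.
\item[(b)] The function $\chi$ is convex, and $2\chi-3QJ\mu$ decreases for
every $Q\in[0,1]$.
\item[(c)] $\theta\chi(y)-\theta\chi(y+\delta)=\frac p2(\tau'-\tau)\mu(y)$.
\item[(d)] $R+\theta\chi(0)+\theta\chi(\delta)=\frac p2(1+\tau)$.
\item[(e)] $\theta q\leq\tau\leq\tau'\leq3s\theta$. Moreover, $\nu\geq\frac13$
if $z\geq\frac1{12}$, and $\nu\geq\frac23$ if $q\geq\frac34$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity we may assume $\zeta<1$.

(a) The first claim holds because $\Phi$ increases. By \eqref{eq:gram},
$JG(y)=I[\lambda^{-1}\Phi(e^{y/2}\lambda)\Phi(e^{-y/2}\lambda)]$. This is even.
It is log-concave by Pr\'ekopa's theorem, since $\Phi(e^t)$ is log-concave in
$t$. Note also that $f(0)=G(0)=1$.

(b) Both of the functions
\begin{align*}
 -g'(y)&=e^{-\theta y}I\Bigl[\Phi(e^{-y}\lambda)\frac\lambda{(1+\lambda)^2}\Bigr],\\
 g(y)-QJf(y)&=e^{-\theta y}I\Bigl[\Phi(e^{-y}\lambda)
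 \Bigl(\frac1{1+\lambda}-Q\frac{\Phi(\lambda)}\lambda\Bigr)\Bigr]
\end{align*}
decrease, as $\Phi$ increases and $\Phi\leq\lambda/(1+\lambda)$. Now use
$2\chi-3QJ\mu=2(g-QJf)+(1-Q)Je^{-y}$.

(c) The partial fraction expansion
$(1-\zeta)\Phi(\lambda)/\lambda=\frac1{1+\lambda}-\frac\zeta{\zeta+\lambda}$
gives $g(y)-g(y+\delta)=(1-\zeta)Jf(y)$, and (c) follows.

(d) Written out, the left side is $\theta I[1-\Phi+\frac12\lambda\Phi']$.
Integration by parts gives $I[\lambda\Phi']=\theta I[1-\Phi]$. Moreover,
$(1-\zeta)(1-\Phi)=\frac1{1+\lambda}-\frac{\zeta^2}{\zeta+\lambda}$, so
$\theta I[1-\Phi]=1+\tau$.

(e) Put $\epsilon=\tau/\theta$. Bernoulli's inequality and \eqref{eq:qbeta}
give $\epsilon\geq\zeta\geq q$. Next,
\[
 (1-\zeta)J\leq(1-\zeta)g(0)
 =I\Bigl[\frac\lambda{(1+\lambda)^2}
 -\frac{\zeta\lambda}{(1+\lambda)(\zeta+\lambda)}\Bigr]=1-\epsilon.
\]
Hence $\tau'/\theta\leq\epsilon+3s(1-\epsilon)$. This yields
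$\tau'\leq3s\theta$ and $\nu\geq2\epsilon/(3-\epsilon)$, so $\nu\geq\frac23$
when $q\geq\frac34$. If $z\geq\frac1{12}$, then $\delta<2$. The derivative of
$\log(y^{-1}\sinh y)$ is at most $\frac13$ on $(0,1]$, so
\[
 \epsilon=\zeta^{(1+\theta)/2}\frac{\sinh(\theta\delta/2)}{\theta\sinh(\delta/2)}
 \geq\zeta^{(1+\theta)/2+(1-\theta)/6}=e^{-2\beta/3}\geq z^{1/3}>\frac37.
\]
Thus $\nu\geq\frac13$.
\end{proof}

The coefficients $c_{mnl}$ are not uniformly bounded as $q\to1$. We compensate
by an extra translation $\varsigma$ of the profile for each letter after the
first, and distinguish two cases:
\begin{align*}
 \text{Case I: }&z\leq\tfrac1{12},&\varsigma&=0,&\Lambda&=(1-z-z^2)^{-1};\\
 \text{Case II: }&z>\tfrac1{12},&\varsigma&=4s\log\kappa,&\Lambda&=1.
\end{align*}
Put $\ell_W=s(\beta|W|-b_W)\geq0$. This is additive under concatenation, and
$\ell_W+\ell_{\bar W}=\delta|W|$. For words $A,B,C$, at most one of them empty,
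let $E=m+n+2l-2+\theta(m+n-1)$ and
\[
 \mathcal K(A,B,C)=e^{-\varsigma E/2-\ell_C-(1+\theta)(\ell_A+\ell_B)/2}\,
 G\bigl(\ell_A-\ell_B+\varsigma(m-n)\bigr).
\]

\begin{proposition}[Weighted third-moment estimate]\label{prop:third}
Let $a_W=a_{\bar W}\geq0$ be finitely supported on nonempty words. Define
$S,Q\geq0$ by
\[
 S^2=\sum_W\mu(\ell_W)a_W^2,\qquad
 Q^2=\Lambda\sum_{A,B\neq\emptyset}
 \bigl(\nu+(1-\nu)\mu(|\ell_A-\ell_B|)\bigr)a_{\bar AB}^2.
\]
Then
\[
 T(a):=\sum_{A,B,C}c_{mnl}\,\mathcal K(A,B,C)\,
 a_{\bar CA}a_{\bar AB}a_{\bar BC}\leq3S^2Q+Q^3.
\]
\end{proposition}

\begin{proof}
If $Q=0$, then $T(a)=0$, so assume $Q>0$. Let $f_1=f$ in Case I and $f_1=1$ in
Case II. We claim that
\begin{equation}\label{eq:K}
\begin{aligned}
 \mathcal K(A,B,C)^2&\leq e^{-\varsigma E}
 f_1(|\ell_A-\ell_B|)f(\ell_A)f(\ell_B)e^{-2\ell_C},\\
 \mathcal K(A,\emptyset,C)&\leq e^{-\varsigma E/2}f(\ell_A)e^{-\ell_C}.
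\end{aligned}
\end{equation}
The second line holds because $G$ decreases. In Case II, the first follows from
$G\leq1$ and $e^{-y}\leq f(y)$. In Case I, suppose $\ell_A\geq\ell_B$. Then
$e^{\ell_C}\mathcal K\leq e^{-\ell_B}f(\ell_A-\ell_B)$. By
Lemma~\ref{lem:kernel}(a), this is at most $f(\ell_A)$ and also at most
$f(\ell_B)f(\ell_A-\ell_B)$. Multiplying the two bounds proves the claim.

Define
\begin{align*}
 S_0^2&=\sum_We^{-\ell_W}a_W^2,&
 Q_1^2&=\Lambda\sum_{A,B\neq\emptyset}f_1(|\ell_A-\ell_B|)a_{\bar AB}^2,\\
 S_1^2&=\sum_Wf(\ell_W)a_W^2,&
 Q_2^2&=\Lambda\sum_{A,B\neq\emptyset}f(\ell_A)e^{-\ell_B}a_{\bar AB}^2.
\end{align*}
Thus $3S^2=S_0^2+2S_1^2$. Split $T(a)$ into the terms with $C$ empty, those
with $A$ or $B$ empty, and the rest. By \eqref{eq:K}, Cauchy--Schwarz, and the
bound $|\Tr(XYZ)|\leq\|X\|_{S_2}\|Y\|_{S_2}\|Z\|_{S_2}$,
\begin{equation}\label{eq:split}
 T(a)\leq M_1Q_1S_1^2+2M_2Q_2S_0S_1+Q_1Q_2^2.
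\end{equation}
In Case I we may take $M_1=M_2=1$, by Lemma~\ref{lem:c}(b) and
$\binom kn_z\leq\prod_{i\geq1}(1-z^i)^{-1}\leq\Lambda$. In Case II,
\[
 e^{-\varsigma E/2}=\kappa^{2-(2-2s)(m+n)-4sl},
\]
where $2-2s\geq1$ and $4s\geq1$. Parts (a) and (c) of Lemma~\ref{lem:c} then
give \eqref{eq:split} with $M_1=\kappa^{4s-3/2}$ and $M_2=\kappa^{1/2-2s}$.

With $y=|\ell_A-\ell_B|$ we have
$f(\ell_A)e^{-\ell_B}+f(\ell_B)e^{-\ell_A}\leq f(y)+e^{-y}$. Furthermore,
\[
 f_1(y)+f(y)+e^{-y}\leq3\bigl(\nu+(1-\nu)\mu(y)\bigr).
\]
Indeed, $\mu\leq1$. In Case I the left side equals $3\mu$, and in Case II it is
at most $1+2\mu$ while $\nu\geq\frac13$. Therefore $Q_1^2+2Q_2^2\leq3Q^2$, and
the arithmetic--geometric mean inequality gives $Q_1Q_2^2\leq Q^3$. Since
\[
 2M_2Q_2S_0S_1\leq QS_0^2+M_2^2Q_2^2S_1^2/Q,
\]
it remains to show that $y=Q_1/Q\leq\sqrt3$ satisfies
\begin{equation}\label{eq:last}
 M_1y+\tfrac12M_2^2(3-y^2)\leq2.
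\end{equation}

This is clear if $M_1,M_2\leq1$. In Case II, for fixed $y$, the left side is
convex in $s\in[\frac13,\frac12]$, and $M_1,M_2\leq1$ at $s=\frac13$. At
$s=\frac12$ it is
\[
 \sqrt\kappa\,y+\frac{3-y^2}{2\kappa}\leq\frac{\kappa^2}2+\frac3{2\kappa},
\]
which is at most $2$ for $1\leq\kappa\leq1.3$. If $\kappa>1.3$, then
$q>\frac34$, so $y^2\leq1/\nu\leq\frac32$. The left side increases in $y$ on
this range, and it is at most
$\sqrt{3\kappa/2}+3/(4\kappa)\leq\sqrt2+3/5.2<2$.
\end{proof}

\section{The cubic majorant and a Beckner-type inequality}\label{sect:cubic}

Put $\omega=2s\theta$ and $K=\max\{1+2\omega\gamma,\kappa^{2\omega}\}$.

\begin{proposition}\label{prop:beckner}
For $2<p<3$, every positive polynomial $x$ satisfies
\[
 \|x\|_p^2\leq h(x)^2+\sum_{k\geq1}K^{k-1}e^{k\theta s\beta}(1+k\tau)
 \|\Pi_kx\|_2^2.
\]
\end{proposition}

\begin{proof}
Put $\ell^+_\emptyset=0$, and for $W\neq\emptyset$ put
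\[
 \ell_W^+=\ell_W+\varsigma(|W|-1),\qquad
 a_W^2=e^{\theta(\ell^+_W+\ell^+_{\bar W})/2}|x_W|^2
 =e^{\theta s\beta|W|+\theta\varsigma(|W|-1)}|x_W|^2.
\]
Let $S,Q$ be as in Proposition~\ref{prop:third}. By homogeneity, assume
$h(x)+Q=1$. Then $Q\leq1$, and $x=\1+v$ with $v_\emptyset=-Q$.

\emph{Step 1: the majorant.}
Let $\rho=j_s(x)^p$, $X=\Delta_\rho^s$ and $\iota(y)=D^{s/2}yD^{(1-s)/2}$. By
\eqref{eq:relmod}, $\eta:=\iota(x)=X\Omega$. Hence
\[
 \|x\|_p^p=\|\Delta_\rho^{1/2}\Omega\|^2=\ip\eta{X^\theta\eta}
 =\theta I\bigl[\ip\eta{X(X+\lambda)^{-1}\eta}\bigr].
\]
For $\xi$ in the domain of $X$, completing the square gives the classical
variational bound (compare \cite{PW75})
\begin{equation}\label{eq:variational}
 \ip\eta{X(X+\lambda)^{-1}\eta}\leq\|\eta-\xi\|^2+\lambda^{-1}\ip\xi{X\xi}.
\end{equation}
We choose
\[
 \xi=\iota\Bigl(\frac\lambda{1+\lambda}\1+v_\lambda\Bigr),\qquad
 (v_\lambda)_W=\Phi\bigl(e^{-\ell^+_{\bar W}}\lambda\bigr)v_W.
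\]
For a polynomial $y$, Lemma~\ref{lem:words} and \eqref{eq:relmod} give
$\|\iota(y)\|^2=\sum_We^{-\theta sb_W}|y_W|^2$ and
\begin{align*}
 \ip{\iota(y)}{X\iota(y)}&=\tr(D^{1-2s}y^*D^sxD^sy)\\
 &=\sum_{A,B,C}c_{mnl}\,e^{\theta s(b_A+b_B)+(2-\theta)sb_C}
 (y^*)_{\bar CA}\,x_{\bar AB}\,y_{\bar BC}.
\end{align*}
So the right side of \eqref{eq:variational} is a cubic polynomial in $v$. We
apply $\theta I$ to it, degree by degree.

The constant term is $(1+\lambda)^{-1}$, and the linear term is
$-Q\bigl(\frac2{1+\lambda}+\frac\lambda{(1+\lambda)^2}\bigr)$. Together they
contribute $1-pQ$.

In the quadratic term, the coefficient of $|v_W|^2$ is
\[
 e^{-\theta sb_W}\Bigl((1-\Phi)^2+e^{2sb_W}\frac{\Phi^2}\lambda
 +\frac{2\Phi}{1+\lambda}\Bigr),\qquad
 \Phi=\Phi\bigl(e^{-\ell^+_{\bar W}}\lambda\bigr).
\]
Rescale $\lambda$, and use $\ell^+_{\bar W}-\ell^+_W=2sb_W$ and
$a_W=a_{\bar W}$. The contribution is
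\[
 (R+2\theta\chi(0))Q^2+\sum_{W\neq\emptyset}(R+2\theta\chi(\ell_W^+))a_W^2.
\]

In the cubic term, the triples with at least two empty words contain the factor
$v_\emptyset=-Q$. By the same rescaling, they contribute
\[
 -\theta JQ^3-3\theta JQ\sum_{W\neq\emptyset}\mu(\ell_W^+)a_W^2.
\]
For the other triples, use \eqref{eq:gram} with $y=\ell^+_{\bar CA}$ and
$y'=\ell^+_{\bar CB}$, and express $|v_W|$ through $a_W$. The absolute value of
the term becomes
$\theta Jc_{mnl}G(y-y')a_{\bar CA}a_{\bar AB}a_{\bar BC}$ times the exponential
of
\begin{multline*}
 \theta s(b_A+b_B)+(2-\theta)sb_C-\tfrac{1-\theta}2(y+y')
 -\theta(s\beta+\varsigma)(m+n+l)+\tfrac32\theta\varsigma\\
 =-\tfrac12\varsigma E-\ell_C-\tfrac{1+\theta}2(\ell_A+\ell_B).
\end{multline*}
These triples therefore contribute at most $\theta JT(a)$.

Apart from $T(a)$, the total coefficient of $a_W^2$ is
$R+\theta(2\chi-3QJ\mu)(\ell_W^+)$. By Lemma~\ref{lem:kernel}(b), it can only
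increase when $\ell_W^+$ is replaced by $\ell_W$. After this replacement the
cubic terms add up to $\theta J(T(a)-3S^2Q-Q^3)$, which is nonpositive by
Proposition~\ref{prop:third}. Parts (c) and (d) of Lemma~\ref{lem:kernel} give
$R+2\theta\chi(0)=\frac p2(1+\tau')$. Hence
\begin{equation}\label{eq:quadratic}
 \|x\|_p^p\leq1-pQ+\frac p2(1+\tau')Q^2
 +\sum_{W\neq\emptyset}
 \bigl(R+\theta\chi(\ell_W)+\theta\chi(\ell_{\bar W})\bigr)a_W^2.
\end{equation}

\emph{Step 2: telescoping.}
Fix a word $W$ of length $k\geq1$. If $W=\bar AB$ and $|A|=i$, then
$|\ell_A-\ell_B|=|i\delta-\ell_W|=:y_i$. Write $\ell_W=j\delta+y$ with
$0\leq j\leq k-1$ and $0\leq y\leq\delta$. Summing separately over $i\leq j$
and $i>j$, we get
\[
 \sum_{i=1}^{k-1}\bigl(\chi(y_i)-\chi(y_i+\delta)\bigr)
 =\chi(y)+\chi(\delta-y)-\chi(\ell_W)-\chi(\ell_{\bar W}).
\]
By convexity, $\chi(y)+\chi(\delta-y)\leq\chi(0)+\chi(\delta)$. Parts (c) and
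(d) of Lemma~\ref{lem:kernel} now yield
\[
 R+\theta\chi(\ell_W)+\theta\chi(\ell_{\bar W})
 \leq\frac p2\Bigl(1+\tau-(\tau'-\tau)\sum_{i=1}^{k-1}\mu(y_i)\Bigr).
\]
On the other hand, the coefficient of $a_W^2$ in $\tau'Q^2$ is at most
\[
 \sum_{i=1}^{k-1}\bigl(\tau+(\tau'-\tau)\mu(y_i)+(\Lambda-1)\tau'\bigr).
\]
The terms containing $\mu$ cancel in \eqref{eq:quadratic}. We obtain
$\|x\|_p^p\leq1+\frac p2(Z-1)\leq Z^{p/2}$, where
\[
 Z=(1-Q)^2+\sum_{W\neq\emptyset}
 \bigl(1+|W|\tau+(|W|-1)(\Lambda-1)\tau'\bigr)a_W^2.
\]
Here $1-Q=h(x)$. In Case II, $\Lambda=1$ and
$e^{\theta\varsigma}=\kappa^{2\omega}$. In Case I, $\varsigma=0$ and
\[
 \frac{\Lambda-1}\gamma=\frac{(1+z)(1+z+z^2)}{1-z-z^2}\leq\frac43,
\]
so $(\Lambda-1)\tau'\leq2\omega\gamma$ by Lemma~\ref{lem:kernel}(e). In both
cases the assertion follows.
\end{proof}

For $p\geq2$ and a polynomial $x$, define a Hilbertian norm by
\[
 \mathcal N_p(x)^2=|h(x)|^2+\sum_{k\geq1}\kappa^{k-1}w_p^k\|\Pi_kx\|_2^2.
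\]
Note that $w_p\geq p-1$, by convexity of $\sinh$.

\begin{corollary}\label{cor:small}
For $2\leq p\leq3$ and every positive polynomial $x$,
\[
 \|x\|_p\leq\|w_p^{L/2}x\|_2\qquad\text{and}\qquad
 \|x\|_p\leq\mathcal N_p(x).
\]
\end{corollary}

\begin{proof}
By continuity, assume $2<p<3$. We have
$\omega=2\theta/(2+\theta)\leq\log(1+\theta)\leq\log w_p$, so
$K\leq e^{2\omega\gamma}\leq w_p^{2\gamma}$. The first inequality now follows
from Proposition~\ref{prop:beckner}, the bound $1+k\tau\leq(1+\tau)^k$, and
\eqref{eq:alpha}.

For the second, put $y=\tau^2/(1+\tau)^2$. Bernoulli's inequality gives
$1+k\tau\leq(1+\tau)^k(1-y)^{k-1}$, so it suffices to prove $K(1-y)\leq\kappa$.
We have $K\leq\kappa e^{(2\omega-1)_+\gamma}$ and
$2\omega-1=(3\theta-2)/(2+\theta)\leq\theta^2/2$. Finally, $\tau\geq\theta q$
gives $y\geq\theta^2q^2/(1+q)^2\geq\theta^2\gamma/2$.
\end{proof}

\section{A product inequality and the exponents \texorpdfstring{$r\geq4$}{r>=4}}
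\label{sect:product}

The next estimate is a weighted Cauchy--Schwarz argument, in the spirit of the
classical bounds for even moments of Gaussian polynomials.

\begin{proposition}\label{prop:product}
Let $1/p=1/p_1+1/p_2\leq1/2$ with $p_1,p_2<\infty$. Given polynomials
$x_1,x_2$, let $y$ be the polynomial with
$j_{1/p}(y)=j_{1/p_1}(x_1)j_{1/p_2}(x_2)$. Then
\[
 \mathcal N_p(y)\leq\mathcal N_{p_1}(x_1)\,\mathcal N_{p_2}(x_2).
\]
\end{proposition}

\begin{proof}
Put $p_3=p'$ and $s_i=1/p_i$, with indices read modulo $3$. Write
$\kappa_W=\kappa^{(|W|-1)_+}$. Since $w_{p_3}=1/w_p$, the norm dual to
$\mathcal N_p$ is
$\mathcal N^*(x_3)^2=\sum_W\kappa_W^{-1}w_{p_3}^{|W|}|(x_3)_W|^2$. By
\eqref{eq:trilinear}, it suffices to show that
\begin{equation}\label{eq:prod}
 \sum_{A,B,C}c_{mnl}\,e^{s_3b_A+s_1b_B+s_2b_C}
 \bigl|(x_1)_{\bar CA}(x_2)_{\bar AB}(x_3)_{\bar BC}\bigr|
\end{equation}
is at most $\mathcal N_{p_1}(x_1)\mathcal N_{p_2}(x_2)\mathcal N^*(x_3)$.

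Let $S_i=\sinh(s_i\beta)$, or $S_i=s_i$ if $\beta=0$. For a letter $a$ put
\[
 \pi_i^-(a)=\frac{S_{i-1}}{S_i}e^{-s_{i+1}b_a},\qquad
 \pi_i^+(a)=\frac{S_{i+1}}{S_i}e^{s_{i-1}b_a},
\]
and extend these weights multiplicatively to words. Then
\begin{equation}\label{eq:match}
 \pi_i^+(W)\,\pi_{i+1}^-(\bar W)=e^{2s_{i-1}b_W}.
\end{equation}
The sum $\pi_i^-(a)+\pi_i^+(a)$ is convex in $b_a$ and equals $w_{p_i}$ at
$b_a=\pm\beta$. It is therefore at most $w_{p_i}$.

Expand the product of these sums over the letters of a word $W$. Each term
arises from a unique factorization $W=UV$, with weight $\pi_i^-(U)\pi_i^+(V)$,
by exchanging the signs of some $j$ letters of $U$ and $j$ letters of $V$. One
exchange multiplies the weight by at least $e^{-2(1-s_i)\beta}$. By
\eqref{eq:qbeta} and $s_3\geq\frac12$, this is at least $z_i$, where
$z_1=z_2=z$ and $z_3=q$. Thus
\begin{equation}\label{eq:cuts}
 \sum_{UV=W}M_i(|U|,|V|)\,\pi_i^-(U)\pi_i^+(V)\leq w_{p_i}^{|W|},\qquad
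 M_i(m,n)=\sum_j\binom mj\binom njz_i^j.
\end{equation}

A sign pattern with $j$ exchanges has at least $j$ inversions, so
$M_i(m,n)\geq\binom{m+n}m_z$. Next, $2\gamma+\gamma^2\leq\frac73\gamma\leq q$,
because $3q^2\geq4q-\frac43$ and $3q^4\geq3q-\frac32$. For $n,l\geq1$,
Lemma~\ref{lem:c}(a) therefore gives
\[
 \kappa c_{nl0}^2\leq1+nl(2\gamma+\gamma^2)\leq1+nlq\leq M_3(n,l).
\]
The ratio $\kappa_{\bar BC}/(\kappa_{\bar CA}\kappa_{\bar AB})$ is at most
$\kappa$, and it is at most $1$ if $nl=0$. By Lemma~\ref{lem:c}(b),
\[
 c_{mnl}^2\leq\kappa_{\bar CA}M_1(l,m)\cdot\kappa_{\bar AB}M_2(m,n)\cdot
 \kappa_{\bar BC}^{-1}M_3(n,l).
\]
Together with \eqref{eq:match}, this bounds \eqref{eq:prod} by the trace of a
product of three matrices, the first of which has entries
\[
 \bigl(\kappa_{\bar CA}M_1(l,m)\pi_1^-(\bar C)\pi_1^+(A)\bigr)^{1/2}
 |(x_1)_{\bar CA}|.
\]
By \eqref{eq:cuts}, their Hilbert--Schmidt norms are at most
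$\mathcal N_{p_1}(x_1)$, $\mathcal N_{p_2}(x_2)$ and $\mathcal N^*(x_3)$.
\end{proof}

\begin{corollary}\label{cor:large}
For $r\geq4$ and every positive polynomial $x$, we have
$\|x\|_r\leq\|w_r^{L/2}x\|_2$.
\end{corollary}

\begin{proof}
Let $n=\lfloor r/2\rfloor$, so that $p=r/n\in[2,3)$. Let $y$ be the positive
polynomial with $j_{1/p}(y)=j_{1/r}(x)^n$. Corollary~\ref{cor:small} and $n-1$
applications of Proposition~\ref{prop:product} give
\[
 \|x\|_r^n=\|y\|_p\leq\mathcal N_p(y)\leq\mathcal N_r(x)^n.
\]
Since $w_r\geq3$, we have $\kappa\leq w_r^{2\gamma}$. Now apply
\eqref{eq:alpha}.
\end{proof}

\section{Hypercontractivity and the logarithmic Sobolev inequality}
\label{sect:proofs}

Corollaries~\ref{cor:small} and~\ref{cor:large}, applied to $P_tx$, and
Proposition~\ref{prop:positive} give
\begin{equation}\label{eq:2r}
 t_F(2,r)\leq\tfrac12\log w_r,\qquad r\in[2,3]\cup[4,\infty).
\end{equation}

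For $\beta=0$, the optimality statements are the perturbation argument in
\cite[Section~5]{Z26}. For $\beta>0$ we use the following states. Choose a
letter $a$ with $b_a=\beta$, and put
\[
 Y=e_a^*-e_a,\qquad \rho_\varepsilon=e^{\varepsilon Y}De^{-\varepsilon Y},
 \qquad\varepsilon\in\mathbb R.
\]
Then $\rho_\varepsilon^s=j_s(x_{s,\varepsilon})$, where
\[
 x_{s,\varepsilon}=e^{\varepsilon D^{-s/2}YD^{s/2}}
 e^{-\varepsilon D^{s/2}YD^{-s/2}}
 =\1+2\varepsilon\sinh(s\beta)(e_a+e_a^*)+O(\varepsilon^2)
\]
is entire in $(s,\varepsilon)$, and $\|x_{s,\varepsilon}\|_{1/s}=1$ for
$0<s<1$. Since $\tr(YD^sYD^{1-s})=-2\cosh((1-2s)\beta)$,
\begin{equation}\label{eq:mean}
 h(x_{s,\varepsilon})=\tr(\rho_\varepsilon^sD^{1-s})
 =1-4\varepsilon^2\sinh(s\beta)\sinh((1-s)\beta)+O(\varepsilon^3).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lsi}]
Let $\rho=\xi^2$. For $2<r\leq3$ put $\vartheta=1-2/r$ and
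$B_\vartheta=\Delta^{-\vartheta/4}w_r^{-L/2}$. The operators $\Delta$ and $L$
commute, $|\log\Delta|\leq2\beta L$, and $w_r\geq e^{\vartheta\beta}$. Hence
$0\leq B_\vartheta\leq I$. For a polynomial $y$, formula \eqref{eq:relmod},
H\"older's inequality and \eqref{eq:2r} give
\[
 \|\Delta_\rho^{\vartheta/2}B_\vartheta j_{1/2}(y)\|
 =\|\rho^{\vartheta/2}j_{1/r}(w_r^{-L/2}y)\|_{L_2}\leq\|y\|_2.
\]
With $A_n=\min\{\Delta_\rho,n\}$, the operator $A_n^{\vartheta/2}B_\vartheta$
is thus a contraction, and
\[
 \operatorname{Re}\ip{A_n^{\vartheta/2}\xi}{B_\vartheta\xi}\leq1.
\]
We differentiate at $\vartheta=0$. The vector $\xi=\Delta_\rho^{1/2}\Omega$
lies in the domain of $\log A_n$, so
$A_n^{\vartheta/2}\xi=\xi+\frac\vartheta2(\log A_n)\xi+o(\vartheta)$ in norm.
Also $\log w_r=C_\beta\vartheta+o(\vartheta)$, and $\xi=\xi^*$ implies
$\ip\xi{(\log\Delta)\xi}=0$. By dominated convergence,
\[
 \ip\xi{B_\vartheta\xi}
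 =1-\tfrac\vartheta2C_\beta\,\mathcal E(\xi,\xi)+o(\vartheta).
\]
Hence $\ip\xi{(\log A_n)\xi}\leq C_\beta\mathcal E(\xi,\xi)$. Letting
$n\to\infty$ proves the inequality.

For optimality, differentiating \eqref{eq:mean} at $s=1$ gives
$\Ent(\rho_\varepsilon)=4\varepsilon^2\beta\sinh\beta+O(\varepsilon^3)$. The
coefficient of $\varepsilon^n$ in $x_{1/2,\varepsilon}$ has degree at most $n$,
so the series converges in the form norm and
\[
 \mathcal E(\rho_\varepsilon^{1/2},\rho_\varepsilon^{1/2})
 =8\varepsilon^2\sinh^2(\beta/2)+O(\varepsilon^3).
\]
The ratio of the two quantities tends to $C_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hc}]
Suppose that $P_t:L_p\to L_r$ is contractive and $\beta>0$. Then
$\ip{x_{1/r',c\varepsilon}}{P_tx_{1/p,\varepsilon}}\leq1$ for all real
$c,\varepsilon$. By \eqref{eq:mean}, the terms of order $\varepsilon^2$ give
\[
 2ce^{-t}\sinh\frac\beta p\sinh\frac\beta{r'}
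 \leq\sinh\frac\beta p\sinh\frac\beta{p'}
 +c^2\sinh\frac\beta r\sinh\frac\beta{r'}.
\]
This holds for all $c$ only if $e^{-2t}\leq w_p/w_r$, which is the lower bound
in \eqref{eq:hc}. The upper bound is Proposition~\ref{prop:gross}.

For $p\leq2\leq r$, duality and the semigroup law give
\[
 t_F(p,r)\leq t_F(2,p')+t_F(2,r).
\]
Since $w_{p'}=1/w_p$, formula \eqref{eq:exact} follows from \eqref{eq:2r}.

Finally, $P_t$ is unitary on $L_2$ for imaginary $t$. By Stein interpolation,
$s\mapsto t_F(2,1/s)$ is therefore convex. It agrees with $\frac12\log w_{1/s}$
at $s=\frac14$ and $s=\frac13$. Between these points the latter function has
second derivative at most $1/(2s^2)\leq8$. Its chord thus exceeds it by at most
$(1/12)^2=1/144$.
\end{proof}

\appendix
\section{Positive polynomials and Gross's argument}

We adapt two known arguments to the present setting. The first is that of
Audenaert \cite{Aud09}.

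\begin{proposition}\label{prop:positive}
Let $1<p\leq r<\infty$. If $\|P_tx\|_r\leq\|x\|_p$ for all positive invertible
polynomials $x$, then $\|P_t:L_p\to L_r\|\leq1$.
\end{proposition}

\begin{proof}
By Kaplansky's theorem these polynomials are dense in the positive cone of
$L_p$, and the same is true for $2\times2$ matrices. By weak compactness in
$L_r$, the inequality extends to that cone. So $P_t:L_p\to L_r$ is bounded and
$2$-positive. For $y\in L_p$, apply $P_t$ to the positive matrix
$\bigl(\begin{smallmatrix}|y^*|&y\\y^*&|y|\end{smallmatrix}\bigr)$. This gives
$P_ty=(P_t|y^*|)^{1/2}c\,(P_t|y|)^{1/2}$ with a contraction $c$, and H\"older's
inequality finishes the proof.
\end{proof}

The second is Gross's argument \cite{Gro75,OZ99}, together with the
Stroock--Varopoulos inequality.

\begin{proposition}\label{prop:gross}
For $1<p\leq r<\infty$, we have
$t_F(p,r)\leq\frac{C_\beta}4\log\frac{r-1}{p-1}$.
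\end{proposition}

\begin{proof}
By duality and composition, assume $p\geq2$. Let $s(t)$ solve
$s'=-4s(1-s)/C_\beta$ with $s(0)=1/p$. It reaches $1/r$ at the stated time. For
a positive invertible polynomial $x$, put $n(t)=\|P_tx\|_{1/s(t)}$. This is
locally Lipschitz, since the norms are log-convex in $s$. By
Proposition~\ref{prop:positive}, it suffices to show $n'(t_0)\leq0$ at each
point of differentiability.

Normalize $n(t_0)=1$, write $s=s(t_0)$, and define a faithful density $\rho$ by
$\rho^s=j_s(P_{t_0}x)$. By \eqref{eq:relmod}, $\Delta_\rho^s$ preserves
$\Pol(\OF)\Omega$. So $\Omega$ lies in the domain of every positive power of
$\Delta_\rho$. H\"older's inequality gives
\[
 n(t)\geq\tr\bigl(\rho^{1-s(t)}j_{s(t)}(P_tx)\bigr)
 =\ip{\Delta_\rho^{1-s(t)}\Omega}{\Delta^{s(t)/2}(P_tx)\Omega},
\]
with equality at $t_0$. Therefore
\begin{equation}\label{eq:derivative}
 n'(t_0)=-s'(t_0)\Ent(\rho)-\ip{\Delta_\rho^{1-s}\Omega}{L\Delta_\rho^s\Omega}.
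\end{equation}
The term containing $\log\Delta$ vanishes, because the real function
$t\mapsto\tr(\rho^{1-s}j_s(\sigma_tP_{t_0}x))$ is maximal at $0$.

For $\varepsilon>0$, the function
$\phi(y)=\ip{\Delta_\rho^{1-\bar y}\Omega}{P_\varepsilon\Delta_\rho^y\Omega}$
is bounded and continuous on $0\leq\operatorname{Re}y\leq1$, analytic inside,
and $\phi(0)=\phi(1)=1$. Let $v_t=\rho^{it}D^{-it}$ be the Connes cocycle.
Since $P_\varepsilon$ commutes with $\sigma_t$, the cocycle identity gives
\[
 \phi(i(t-t'))=\tr\bigl(\rho\,v_{t'}P_\varepsilon(v_{t'}^*v_t)v_t^*\bigr).
\]
This kernel is positive definite, by complete positivity. By Bochner's theorem
and analytic continuation, $\phi(y)=\int_0^\infty\lambda^y\,dm(\lambda)$ for a
positive measure $m$. Self-adjointness of $P_\varepsilon$ gives
$\phi(s)=\phi(1-s)$. Hence
\begin{align*}
 1-\phi(s)&=\frac12\int(\lambda^s-1)(\lambda^{1-s}-1)\,dm\\
 &\geq2s(1-s)\int(\lambda^{1/2}-1)^2\,dm=4s(1-s)\bigl(1-\phi(\tfrac12)\bigr).
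\end{align*}
Divide by $\varepsilon$ and let $\varepsilon\downarrow0$. The inner product in
\eqref{eq:derivative} is then at least
$4s(1-s)\mathcal E(\rho^{1/2},\rho^{1/2})$, and Theorem~\ref{thm:lsi} gives
$n'(t_0)\leq0$.
\end{proof}

\begin{thebibliography}{FHLUZ17}
\bibitem[Aud09]{Aud09} K.~Audenaert, \emph{A note on the $p\to q$ norms of
2-positive maps}, Linear Algebra Appl. 430 (2009).
\bibitem[Ban96]{Ban96} T.~Banica, \emph{Th\'eorie des repr\'esentations du
groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris 322 (1996).
\bibitem[BCLY20]{BCLY20} M.~Brannan, B.~Collins, H.~H.~Lee and S.-G.~Youn,
\emph{Temperley--Lieb quantum channels}, Comm. Math. Phys. 376 (2020).
\bibitem[BVY21]{BVY21} M.~Brannan, R.~Vergnioux and S.-G.~Youn, \emph{Property
RD and hypercontractivity for orthogonal free quantum groups}, Int. Math. Res.
Not. (2021), 1573--1601.
\bibitem[CFK14]{CFK14} F.~Cipriani, U.~Franz and A.~Kula, \emph{Symmetries of
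L\'evy processes on compact quantum groups, their Markov semigroups and
potential theory}, J. Funct. Anal. 266 (2014).
\bibitem[DFY14]{DFY14} K.~De Commer, A.~Freslon and M.~Yamashita, \emph{CCAP
for universal discrete quantum groups}, Comm. Math. Phys. 331 (2014).
\bibitem[FHLUZ17]{FHLUZ17} U.~Franz, G.~Hong, F.~Lemeux, M.~Ulrich and
H.~Zhang, \emph{Hypercontractivity of heat semigroups on free quantum groups},
J. Operator Theory 77 (2017), 61--76.
\bibitem[FI26]{FI26} R.~Frank and P.~Ivanisvili, \emph{The sharp log Sobolev
inequality on finite cycles}, Adv. Math. (2026).
\bibitem[Gro75]{Gro75} L.~Gross, \emph{Logarithmic Sobolev inequalities},
Amer. J. Math. 97 (1975).
\bibitem[Hia21]{Hia21} F.~Hiai, \emph{Quantum $f$-divergences in von Neumann
algebras}, Springer, 2021.
\bibitem[Kos84]{Kos84} H.~Kosaki, \emph{Applications of the complex
interpolation method to a von Neumann algebra: non-commutative $L^p$-spaces},
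J. Funct. Anal. 56 (1984).
\bibitem[LR11]{LR11} H.~H.~Lee and \'E.~Ricard, \emph{Hypercontractivity on the
$q$-Araki--Woods algebras}, Comm. Math. Phys. 305 (2011).
\bibitem[NT13]{NT13} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups
and their representation categories}, Soc. Math. France, 2013.
\bibitem[OZ99]{OZ99} R.~Olkiewicz and B.~Zegarlinski, \emph{Hypercontractivity
in noncommutative $L_p$ spaces}, J. Funct. Anal. 161 (1999).
\bibitem[PW75]{PW75} W.~Pusz and S.~L.~Woronowicz, \emph{Functional calculus
for sesquilinear forms and the purification map}, Rep. Math. Phys. 8 (1975).
\bibitem[VDW96]{VDW96} A.~Van Daele and S.~Wang, \emph{Universal quantum
groups}, Internat. J. Math. 7 (1996).
\bibitem[Wu26]{Wu26} J.~Wu, \emph{Sharp logarithmic Sobolev inequalities for
$q$-Araki--Woods Ornstein--Uhlenbeck semigroups}, arXiv:2610.33686.
\bibitem[XZ26]{XZ26} X.~Xie and H.~Zhang, \emph{Sharp hypercontractivity for
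free group von Neumann algebras}, arXiv:2606.03423.
\bibitem[Yao26a]{Yao26a} G.~Yao, \emph{Sharp logarithmic Sobolev inequalities
on free groups by variational comparison}, arXiv:2609.17303.
\bibitem[Yao26b]{Yao26b} G.~Yao, \emph{Sharp quantum logarithmic Sobolev
inequalities via semigroup interpolation}, arXiv:2610.25180.
\bibitem[You21]{You21} S.-G.~Youn, \emph{Strong Haagerup inequalities on
non-Kac free orthogonal quantum groups}, arXiv:2109.01964.
\bibitem[Z26]{Z26} H.~Zhang, \emph{Sharp hypercontractivity for free orthogonal
quantum groups of Kac type}, arXiv:2606.29694.
\end{thebibliography}

\end{document}
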